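\documentclass{llncs}

\usepackage{proof}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\CC}{\boldsymbol{!}_\mathbf{b}\mathbf{L}^{\!\U}}
\newcommand{\LL}{\mathbf{L}^{\!\U}}
\newcommand{\NMod}{[]^{-1}}
\newcommand{\PMod}{\langle\rangle}
\newcommand{\CONTRb}{\mathrm{contr}_\mathbf{b}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\wt}[1]{\|#1\|}

\begin{document}

\title{One Variable, One Division, One Subexponential Formula:
the Threshold of Undecidability in the Lambek Calculus with Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kanovich, Kuznetsov, and Scedrov proved that the Lambek calculus with
subexponential and bracket modalities is undecidable, and later that one
division suffices for this. We show that undecidability is already caused by a
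single fixed formula ${!}\,\NMod A$, where $A$ has order~3 and is built from one
variable and one division. We also locate the exact threshold. For $k$
product-free hypotheses of order $d$ in $v$ variables, derivability is
undecidable if and only if $d\ge 3$, or $d=2$ and $v,k\ge 2$. This
classification holds for the Lambek calculus with hypotheses and for its
embedding into the calculus with subexponential and brackets.
\end{abstract}

\section{Linguistic Introduction}

In a Lambek grammar~\cite{Lambek}, words carry logical formulae and parsing is
proof search. A relative clause is treated as a sentence with a missing noun
phrase. In {\sl ``the letter that Ann posted today''} the missing phrase is in
the middle of the clause, so a hypothesis has to be moved. In {\sl ``the letter
that Ann posted without sealing''} it is missing twice, so the hypothesis also
has to be copied, and the copy goes into a domain that is otherwise closed to
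extraction. Such domains are marked by the brackets of Morrill~\cite{Morrill}
and Moortgat~\cite{Moortgat}. Morrill and Valent\'{\i}n~\cite{MorVal} license
moving and copying by a modality~${!}$, and make every act of copying create a
pair of brackets.

If the copied formula can remove these brackets, parsing may become
undecidable~\cite{KKS17}. A grammar designer could hope to avoid this by using
very few such formulae, very few primitive types, or only shallow types. We
study how far these three restrictions help.

\section{Logical Introduction}\label{S:intro}

We work with the calculus $\CC$ of Kanovich, Kuznetsov, and
Scedrov~\cite{KKS17}. Its antecedents are sequences of formulae, parts of which
may be enclosed in nested brackets. The empty antecedent $\Lambda$ is allowed,
and $\Delta(\Gamma)$ displays a part $\Gamma$ of $\Delta$. The axioms are
$A\to A$ and $\Lambda\to\U$. The rules are
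{\small
$$
\infer{\Delta(C\SL B,\Gamma)\to D}{\Gamma\to B & \Delta(C)\to D}\quad
\infer{\Gamma\to C\SL B}{\Gamma,B\to C}\quad
\infer{\Delta(\Gamma,B\BS C)\to D}{\Gamma\to B & \Delta(C)\to D}\quad
\infer{\Gamma\to B\BS C}{B,\Gamma\to C}
$$
$$
\infer{\Delta(A\cdot B)\to D}{\Delta(A,B)\to D}\quad
\infer{\Gamma,\Pi\to A\cdot B}{\Gamma\to A & \Pi\to B}\quad
\infer{\Delta(\U)\to D}{\Delta(\Lambda)\to D}\quad
\infer[(\mathrm{cut})]{\Delta(\Pi)\to D}{\Pi\to A & \Delta(A)\to D}
$$
$$
\infer{\Delta(\PMod A)\to D}{\Delta([A])\to D}\quad
\infer{[\Pi]\to\PMod A}{\Pi\to A}\quad
\infer{\Delta([\NMod A])\to D}{\Delta(A)\to D}\quad
\infer{\Pi\to\NMod A}{[\Pi]\to A}
$$
$$
\infer[({!}\to)]{\Delta({!}A)\to D}{\Delta(A)\to D}\quad
\infer[(\to{!})]{{!}\Phi\to{!}A}{{!}\Phi\to A}\quad
\infer[(\CONTRb)]{\Delta({!}\Phi,\Gamma)\to D}
{\Delta({!}\Phi,[{!}\Phi,\Gamma])\to D}
$$}%
together with the two permutation rules, which interchange
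$\Delta({!}A,\Gamma)\to D$ and $\Delta(\Gamma,{!}A)\to D$. Here ${!}\Phi$ is a
list ${!}A_1,\dots,{!}A_n$.

Cut is a delicate matter in Morrill's systems~\cite{KKS21}, and we do not use
cut elimination. Call a derivation {\em strict} if it has no cuts and all its
lists ${!}\Phi$ are non-empty. Our results cover both arbitrary and strict
derivations.

Let $\LL$ be the calculus without brackets and modalities. A formula is
{\em pure} if it is built from variables by $\SL$ and $\BS$. Its {\em order} is
defined by
$$
\mathrm{ord}(q)=0,\qquad
\mathrm{ord}(A\SL B)=\mathrm{ord}(B\BS A)=
\max\{\mathrm{ord}(A),\,\mathrm{ord}(B)+1\}.
$$
For a finite list $\Tc$ of pure formulae, called {\em hypotheses}, $\LL+\Tc$ is
$\LL$, with cut, extended by the axioms $\Lambda\to A$ for $A\in\Tc$.

Fix a variable $p$. For any list $\Phi$ of formulae let $\Theta(\Phi)$ consist of
the pairs
$$
{!}\bigl((p\SL p)\SL{!}\,\NMod A\bigr),\quad {!}\,\NMod A \qquad (A\in\Phi).
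$$
This is the device of~\cite{KKS17}, with $p\SL p$ in place of the unit. The
second formula produces copies of $A$, and the first one disposes of the second.

\begin{theorem}\label{Th:one}
There is a formula $A$ of order~$3$, built from $p$ by $\SL$ alone, for which
each of the following problems is $\Sigma^0_1$-complete. The input is a sequence
$\Pi$ of the formulae $p$ and $(p\SL p)\SL p$.
\begin{enumerate}
\item[\rm(a)] Is $\Pi\to p$ derivable in $\LL+\{A\}$?
\item[\rm(b)] Is ${!}\,\NMod A,\Pi\to p$ derivable in $\CC$?
\item[\rm(c)] Does $\Theta(A),\Pi\to p$ have a strict derivation in $\CC$?
\end{enumerate}
\end{theorem}

The sequents in (b) have one variable, one binary connective, one occurrence
of~${!}$, and one occurrence of a bracket modality.

For $v,k\ge1$ and $d\ge 0$ let $\mathcal{P}(v,k,d)$ be the following problem.
We are given a list $\Tc$ of at most $k$ pure formulae of order at most $d$, and
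a sequence $\Pi$ of pure formulae of any order. Altogether they use at most $v$
variables, counting~$p$. The question is whether
$\CC\vdash\Theta({!}\Tc),\Pi\to p$. By Lemma~\ref{Lm:deduction} below, it is the
same to ask for a strict derivation, or to ask whether
$\LL+\Tc\vdash\Pi\to p$.

\begin{theorem}\label{Th:threshold}
$\mathcal{P}(v,k,d)$ is undecidable if and only if
$$
d\ge 3,\qquad\text{or}\qquad d=2,\ v\ge2,\text{ and } k\ge 2.
$$
In these cases it is $\Sigma^0_1$-complete, even with $\Tc$ fixed and $\SL$ as
the only division.
\end{theorem}

The undecidability proof in~\cite{KKS17} encodes a semi-Thue system, with a
variable for each letter and a formula ${!}\,\NMod B$ for each production. It
uses division, product, and the unit. That paper asks whether the formulae can
be simplified, and suggests a reduction to one division and one variable. The
closest subsequent work is~\cite{KKS21}, where the same authors obtain
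undecidability with one division. They use the encoding of
Buszkowski~\cite{Buszko}, applied earlier to the calculus without
brackets~\cite{KKS16}. Its hypotheses have order~2, but their number and the
number of variables grow with the grammar. Substitutions that reduce the number
of variables to one are known~\cite{Kanovich}; they raise the order and do not
reduce the number of hypotheses.

On the decidable side, conditions on bracket modalities under ${!}$ are studied
in~\cite{MorVal,KKS17,KKKS}. For the calculi without brackets, Dudakov, Karlov,
Kuznetsov, and Fofanova~\cite{DKKF} prove membership in NP when ${!}$ is applied
only to formulae of Horn depth at most~1. So the case $d\le 1$ of
Theorem~\ref{Th:threshold} is essentially theirs, and undecidability for $d\ge 2$
and large $v,k$ is essentially Buszkowski's.

Section~\ref{S:normal} reduces the questions above to a simple form of
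derivation. Section~\ref{S:undec} proves Theorem~\ref{Th:one} and the undecidable
cases of Theorem~\ref{Th:threshold}. Section~\ref{S:dec} treats the decidable
cases, and Section~\ref{S:future} lists some remaining questions.

\section{Normal Derivations Without Brackets}\label{S:normal}

Write $q\SL(B_1,\dots,B_m)$ for $(\dots(q\SL B_m)\SL\dots)\SL B_1$. Applying the
right rules for the divisions backwards turns a sequent $\Gamma\to H$, with $H$
pure, into a sequent
$$
C_1,\dots,C_l,\Gamma,B_1,\dots,B_m\to q,
$$
its {\em unfolding}. We call the variable $q$ the {\em head} of $H$, and the
$C_i$ and $B_j$ its {\em arguments}. There are two kinds of {\em normal steps}
for $H$. The premises of both are the unfoldings of sequents $\Delta_i\to C_i$
($1\le i\le l$) and $\Gamma_j\to B_j$ ($1\le j\le m$). The conclusions are
\begin{align*}
\Delta_1,\dots,\Delta_l,H,\Gamma_1,\dots,\Gamma_m&\to q
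 &&\text{({\em head step})},\\
\Delta_1,\dots,\Delta_l,\Gamma_1,\dots,\Gamma_m&\to q
 &&\text{({\em hypothesis step}, only for $H\in\Tc$)}.
\end{align*}
The head step for $H=q$ is the axiom $q\to q$. A {\em normal derivation}
consists of normal steps.

Two rules can be simulated by strict derivations:
$$
\infer[(\mathrm{inst}),\ A\in\Phi]{\Theta(\Phi),\Gamma,\Gamma'\to p}
{\Theta(\Phi),\Gamma,A,\Gamma'\to p}
\qquad
\infer[(\mathrm{erase})]{\Theta(\Phi),\Pi\to p}{\Pi\to p}
$$
The first is from~\cite{KKS17}. Replace $A$ by $[\NMod A]$ and then by
$[{!}\,\NMod A]$, move the other ${!}\,\NMod A$ next to this bracket, contract,
and move it back. Only the member ${!}\,\NMod A$ of $\Theta(\Phi)$ is needed.
For the second rule, pass from $\Pi\to p$ to $p\SL p,\Pi\to p$, then to
$(p\SL p)\SL{!}\,\NMod A,\ {!}\,\NMod A,\Pi\to p$, apply $({!}\to)$, and repeat
for each $A\in\Phi$.

\begin{lemma}\label{Lm:deduction}
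For pure $\Tc$ and $\Pi$, these conditions are equivalent:
\begin{enumerate}
\item $\Pi\to p$ has a normal derivation;
\item $\LL+\Tc\vdash\Pi\to p$;
\item $\Theta({!}\Tc),\Pi\to p$ has a strict derivation;
\item $\CC\vdash\Xi,\Pi\to p$ for some sequence $\Xi$ of members of
$\Theta(\Tc)$ and $\Theta({!}\Tc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\fbox{$1\Rightarrow2$}
A head step is a series of right and left rules for the divisions. A hypothesis
step is a head step followed by a cut with $\Lambda\to H$.

\fbox{$1\Rightarrow3$}
Simulate each hypothesis step by a head step followed by $({!}\to)$, and carry
the resulting formula ${!}H$ downwards, using permutation. This gives
${!}H_1,\dots,{!}H_n,\Pi\to p$, with one formula for each hypothesis step. Now
apply (erase), and then (inst) $n$ times, with $\Phi={!}\Tc$.

\fbox{$3\Rightarrow4$} is trivial.

\fbox{$2\Rightarrow1$} and \fbox{$4\Rightarrow1$}
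We use a canonical language model, in the manner of Buszkowski~\cite{BuszkoModel}
and Okada~\cite{Okada}. The letters are the pure formulae. Let $\sem q$ be the
set of all $\Gamma$ for which $\Gamma\to q$ has a normal derivation. Interpret
product and comma as concatenation of languages, the divisions as its residuals,
and $\U$ as $\{\Lambda\}$. Ignore brackets and bracket modalities, and put
$\sem{{!}B}=\sem B\cap\{\Lambda\}$. Read $\to$ as inclusion. Since $\sem{{!}B}$
is either empty or $\{\Lambda\}$, all rules of $\CC$ are sound.

For pure $H$ we claim that $H\in\sem H$, and that the unfolding of $\Gamma\to H$
has a normal derivation whenever $\Gamma\in\sem H$. Argue by simultaneous
induction on $H$. The first claim follows, by a head step, from the second claim
for the arguments. For the second, the first claim for the arguments gives
$C_1\dots C_l\,\Gamma\,B_1\dots B_m\in\sem q$.

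Using a hypothesis step instead of a head step gives $\Lambda\in\sem H$ for
$H\in\Tc$. Hence $\Lambda$ also belongs to the interpretation of every member of
$\Theta(\Tc)$ and $\Theta({!}\Tc)$. So each of 2 and 4 implies
$\Pi\in\sem\Pi\subseteq\sem p$. \qed
\end{proof}

\section{Undecidability with One Hypothesis}\label{S:undec}

As in Buszkowski's encoding~\cite{Buszko}, a derivation read upwards will use
the antecedent as a queue. With one variable, however, there are no states, and
with one hypothesis all instructions must be present at every step. We regard
the antecedent as a lattice path and store information in the heights of its
peaks. Each instruction becomes an argument of $A$, and an instruction that is
not needed receives the empty sequence.

\subsection{Paths}

Put $x=p\SL(p,p)$. In this section a {\em word} is a sequence of the formulae
$p$ and $x$, written without commas. Its {\em weight} $\wt W$ is the number of
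$p$'s minus the number of $x$'s. Once a starting level is chosen, a word is a
path in which $p$ goes up by~1 and $x$ goes down by~1. A {\em point} is a position
between letters or at an end. A {\em peak} is the middle point of a factor $px$.

A word is {\em low} if it never rises above its starting level. A {\em tree} is a
word of weight~1 whose proper prefixes have weight at most~0. Trees are the
{\L}ukasiewicz words: they form the least set that contains $p$ and contains
$xUV$ together with $U$ and $V$. A tree ends with $p$. The word $Upp$ is a tree
exactly when $U$ is low and $\wt U=-1$, and such a $U$ begins with $x$.

\subsection{A Computation as a Path}\label{SS:path}

We start from a cellular automaton with a finite alphabet $\Sigma$. Given an
even $\ell\ge4$, its {\em row} $t\ge 0$ consists of the {\em cells} $(t,i)$ with
$1\le i\le\ell+t$ and $i\equiv t\pmod 2$. They carry symbols
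$s(t,i)\in\Sigma$. Row~0 is the input, and
$$
s(t+1,i)=f\bigl(s(t,i-1),s(t,i+1)\bigr),
$$
where an absent cell is read as an extra symbol $*\notin\Sigma$. We require
$s(t,i)$ to record $i\bmod 4$, whether the cell is first in its row, and whether
it is last. Certain symbols, occurring only for $i=2$, are {\em accepting}. The
input is accepted if such a symbol ever occurs.

Fix an automaton of this kind whose set of accepted inputs is
$\Sigma^0_1$-complete. To get one, take a universal Turing machine with a one-way
infinite tape that accepts only on the leftmost square. Let row $2u$ be its
configuration after $u$ steps, with square $j$ at position $2j$. Let odd rows
store pairs of neighbours, and let new squares be blank. The required records are
updated locally.

List $\{*\}\cup\Sigma$ as $a_0={*},a_1,a_2,\dots$, and put $c(a_j)=4(2^j-1)$. Fix
a multiple $N$ of~4 with $N>2\max c$. Then
\begin{equation}\label{eq:sidon}
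\text{the differences $c(b)-c(a)$, $a\ne b$, are non-zero and distinct modulo $N$.}
\end{equation}
For a given input, define the levels
$$
\nu(t,i)=-(4t+i)N,\qquad \lambda(t,i)=\nu(t,i)+c(s(t,i)),
$$
the latter only for cells. Multiples of $N$ are called {\em free} levels and have
the symbol~$*$. The level $\lambda(t,i)$ has the symbol $s(t,i)$. In both cases
the symbol is determined by the residue modulo $N$. A level is {\em $t$-correct}
if it is free or is the level of a cell in row~$t$. Since a symbol records the
parity of its row, only free levels are both $t$-correct and $(t+1)$-correct.

{\em Round} $t$ is the list
$$
\nu(t,0);\quad \text{all $\lambda(t,i)$, by increasing $i$};\quad
\nu(t,\ell+t+1),\ \nu(t,\ell+t),\ \dots,\ \nu(t,5).
$$
Concatenate the rounds into one list $\lambda_0,\lambda_1,\dots$. Since
$\nu(t+1,0)=\nu(t,4)$, every difference $\lambda_{n+1}-\lambda_n$ either equals
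$N$ or lies strictly between $-5N/2$ and~0. Put
$$
\DD=pxpx,\qquad Q=p^{4N-2}\,\DD\,ppxp,\qquad P=Q\,x^{3N}\DD,\qquad
E=x^3\,\DD\,p^4 .
$$
Then $\wt Q=4N$, $\wt P=N$, and $E$ is a tree. Started at level~0, the word $P$
has exactly six peaks: two at level $4N-1$, then two at $4N$, then two at $N+1$.
The word $E$ has exactly two, both at level $-2$.

We call a peak a {\em marker}, a {\em guard}, or a {\em label} if its level is
congruent modulo~4 to 1, 2, or 3 respectively. A label at level $\mu+4N-1$
{\em announces}~$\mu$.

The computation is represented by the infinite path $S_0S_1S_2\dots$, started at
level~0, where
$$
S_n=P\,x^{N-(\lambda_{n+1}-\lambda_n)}.
$$
The {\em segment} $S_n$ of the entry $\lambda_n$ leads from level $\lambda_n$ to
level $\lambda_{n+1}$, and its labels announce $\lambda_n$. The factor $x^{3N}$
after $Q$ is its {\em slope}. The slope begins at the {\em summit}, at level
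$\lambda_n+4N$.

To each entry $\lambda_n$ we assign a later point $\gamma_n$ of the same level,
on a slope of the next round.
\begin{itemize}
\item For the entry $\nu(t,i)$, take the summit of the segment of $\nu(t+1,i)$.
\item For the entry $\lambda(t,i)$, use the slope of the segment of
$\lambda(t+1,i-1)$, or of $\nu(t+1,0)$ if $i=1$. Its summit exceeds
$\lambda(t,i)$ by an amount between $N/2$ and $3N/2$, so the point exists.
\end{itemize}
Let $Z_n$ be the word from the beginning of $S_n$ to $\gamma_n$. It has weight~0
and begins with $S_n$. The word $Z_0$ consists of the segments of round~0
followed by $Q$, so it is computable from the input.

The word $M$ between $\gamma_n$ and $\gamma_{n+1}$ is called a {\em move}. Its
{\em type} is the pair of symbols of $\lambda_n$ and $\lambda_{n+1}$. By
definition,
\begin{equation}\label{eq:queue}
Z_nM=S_nZ_{n+1},\qquad \wt M=\lambda_{n+1}-\lambda_n .
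\end{equation}
The following table lists all cases, with $a,b\in\Sigma$. The last column gives
the segments whose prefix $Q$ lies in the move.
\begin{center}\small
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
$\lambda_n$ & $\lambda_{n+1}$ & type & levels announced in the move\\\hline
$\nu(t,0)$ & $\lambda(t,1)$ & $(*,b)$ & none\\
$\nu(t,0)$ & $\lambda(t,2)$ & $(*,b)$ & $\lambda(t+1,1)$\\
$\lambda(t,i)$ & $\lambda(t,i+2)$ & $(a,b)$ & $\lambda(t+1,i+1)$\\
$\lambda(t,i)$, $i=\ell+t$ & $\nu(t,i+1)$ & $(a,*)$ &
 $\lambda(t+1,i+1)$, $\nu(t+1,i+2)$, $\nu(t+1,i+1)$\\
$\nu(t,i)$, $i\ge5$ & $\nu(t,i-1)$ & $(*,*)$ & $\nu(t+1,i-1)$
\end{tabular}
\end{center}
Moves have bounded length, so all inputs together give finitely many of them.
They have the following properties when started at any level divisible by~4.

\begin{description}
\item[(M1)] A move of type $(a,b)$ has weight divisible by~4 and congruent to
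$c(b)-c(a)$ modulo $N$. It has no guards. The only move of type $(*,*)$ is
$M_0=x^{3N}\DD Q$. It has weight $N$ and never rises above its end. Every other
move is low, has $a\ne b$, and has weight strictly between $-5N/2$ and~0.

\item[(M2)] Every marker in a move is followed by a higher point of that move.

\item[(M3)] Fix any input. Suppose that a move of type $(a,b)$ leads from a
$t$-correct level with symbol $a$ to a $t$-correct level with symbol $b$. Then
all its labels announce $(t+1)$-correct levels.
\end{description}

For (M1), the summits listed in the second, third, and fourth lines of the table
lie below $\lambda_n$, and adjacent cells differ in their record of $i\bmod4$.
For (M2), a marker of $S_m$ is followed within the move by the summit of
$S_{m+1}$, and $\lambda_{m+1}+4N>\lambda_m+N+1$.

In (M3) the move may come from the computation on a different input. But its
weight, and the announced levels relative to its start, depend only on its type.
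If $a,b\in\Sigma$, the weight $-2N+c(b)-c(a)$ forces the two cells to be
adjacent. If just one of $a,b$ is in $\Sigma$, it records that its cell is last
or first, respectively. So the announced levels are those in the table for the
present input. For the type $(*,*)$ they are free.

Finally, for each accepting symbol $b$ we add a {\em final move}
$$
x^{N-c(b)}\,\DD\,x^N
$$
of type $(*,b)$. It has weight $c(b)-2N$ and satisfies (M1), but not (M2).

\subsection{The Hypothesis}

Let $M_0,M_1,\dots,M_r$ be all the moves, including the final ones. Put
$$
\widehat M_0=M_0E,\qquad \widehat M_i=M_i\,E\,p^{-\wt{M_i}}\quad(1\le i\le r).
$$
By (M1),
\begin{equation}\label{eq:idle}
x^N\widehat M_0 \text{ and } \widehat M_1,\dots,\widehat M_r \text{ are trees.}
\end{equation}
The formula for Theorem~\ref{Th:one} is
$$
A=p\SL\bigl(P,\ p\SL(\widehat M_0),\ p\SL(\widehat M_1),\ \dots,\
p\SL(\widehat M_r),\ E\bigr).
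$$
Each letter of $P$ and of $E$ is a separate argument here; we call these the
{\em letter arguments}. The order of $A$ is~3.

Write the arguments of $A$ as $p\SL(w_1),\dots,p\SL(w_m)$. Thus $w_j$ is empty
for a letter argument $p$, and is $pp$ for a letter argument $x$. Call a word $W$
{\em derivable} if $W\to p$ has a normal derivation with $\Tc=\{A\}$. The normal
steps are exactly
$$
\infer[(\mathrm{R0})]{p}{}\qquad
\infer[(\mathrm{R1})]{xUV}{U & V}\qquad
\infer[(\mathrm{R2})]{U_1\dots U_m}{U_1w_1 & \dots & U_mw_m}
$$
We call $U_j$ the {\em piece} given to the $j$-th argument.

Since $\sum_j(1-\wt{w_j})=\wt P-N+\wt E=1$, induction shows that every derivable
word has weight~1. Hence the piece of a letter argument has the weight of that
letter. The piece of $p\SL(\widehat M_0)$ has weight $-N$, and the pieces of the
other moves have weight~0.

\begin{lemma}\label{Lm:complete}
If the input is accepted, then $Z_0E$ is derivable. The derivation can be chosen
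as a chain of steps, the topmost being {\rm(R2)}, in which all premises off the
chain are trees.
\end{lemma}

\begin{proof}
Unless stated otherwise, in (R2) we give each letter argument its own letter,
give $x^N$ to $p\SL(\widehat M_0)$, and give the empty word to the other moves.
By~\eqref{eq:idle}, the resulting premises are trees.

We first derive $Z_nE$ from $Z_{n+1}E$. Let $M$ be as in~\eqref{eq:queue}. If
$M=M_0$, then $S_n=P$. Write $Z_n=PX$ and give $X$ to $p\SL(\widehat M_0)$. The
premise is $XM_0E=Z_{n+1}E$. If $\wt M=-j<0$, write $Z_n=Px^Nx^jX$ and give
$x^jX$ to $p\SL(\widehat M)$. The premise is $x^j(XME)p^j$. It follows from
$XME=Z_{n+1}E$ by $j$ applications of (R1).

Now let $b=s(t,2)$ be accepting, and let $\lambda_n$ be the entry $\nu(t,0)$. It
remains to derive $Z_nE$. The final move $M$ for $b$ has weight
$\lambda_{n+1}-\lambda_n$, so the same steps reduce $Z_nE$ to $XME$. Here
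$$
XM=Q\,Y\,\DD\,x^N,
$$
where $Y$ starts at the summit of $S_{n+1}$ and $\wt Y=-3N$. All later segments
met by $Z_n$ start below $\lambda_{n+1}=\lambda(t,2)$, so $Y$ is low.

Cut $Y$ at its last visits to the relative levels $-1,\dots,-(3N-1)$. This gives
$3N$ low words of weight $-1$. Use them as the pieces for the letters of the
factor $x^{3N}$ of $P$. Then (R2) derives $XME$ from trees. \qed
\end{proof}

\subsection{From Derivations to Computations}

Rule (R2) allows many other ways of splitting a word. We show that they cannot
create a false acceptance.

Consider an application of (R2) whose conclusion starts at level $\mu$. Call the
piece of a letter argument {\em plain} if its premise is a tree. A {\em test} is a
pair of adjacent letter arguments $p,x$. There are eight tests, pairwise
disjoint. The points between their two pieces have the levels
$$
\mu+4N-1,\qquad \mu+4N,\qquad \mu+N+1,\qquad \mu-2,
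$$
in this order, each twice. So each residue modulo~4 is tested twice. If both
pieces of a test are plain, then the first ends with $p$ and the second begins
with $x$, and the tested point is a peak.

Call a word {\em rich} if it has at least two peaks in each residue class of
levels modulo~4. This does not depend on the starting level.

\begin{lemma}\label{Lm:rich}
A derivable word is a tree or is rich.
\end{lemma}

\begin{proof}
Use induction on the derivation of a word $W$ that is not rich. A factor of $W$
is not rich, even after some $p$'s are appended to it. For (R1), both premises
are therefore trees, and so is $W$. For (R2), all letter pieces are plain. Then
the eight tests make $W$ rich, a contradiction. \qed
\end{proof}

\begin{lemma}\label{Lm:stage}
Let $Z$ end at a level $\lambda$ divisible by~$4$ and have no guards. Suppose
that $Zx^3\DD p^n$, where $n\ge0$, is not a tree. Then each of its derivations
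contains an application of {\rm(R2)} with conclusion $Z'E$, where $Z'$ is a suffix
of $Z$ starting at level $\lambda$. Moreover, $Z'=UX_0\dots X_rY$, where
\begin{enumerate}
\item $U$ contains a label announcing $\lambda$, and also a marker at level
$\lambda+N+1$ after which the rest of $U$ is low;
\item each $X_i\widehat M_i$ is a premise of this application, $X_0$ starts at
level $\lambda+N$, and each $X_i$ ends at level $\lambda$;
\item $Y$ is low.
\end{enumerate}
\end{lemma}

\begin{proof}
The word has exactly two guards. They lie in the displayed $\DD$ and are its last
two peaks. If the last rule is (R1), one of its premises is not a tree. By
Lemma~\ref{Lm:rich} that premise contains both guards and a label. It is
therefore of the same form, with a suffix of $Z$ in place of $Z$. Repeating this,
we reach an application of (R2) with conclusion $Z'x^3\DD p^{n'}$. Let $\mu$ be
its starting level.

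By Lemma~\ref{Lm:rich}, a letter piece that is not plain contains both guards in
its interior. If there is such a piece, all the other letter pieces are plain.
Then one of the two tests for residue~2 has both pieces plain, and gives a guard
on a boundary between pieces. This is impossible. So all letter pieces are
plain, and all eight tested points are peaks.

The two tests for residue~2 hit the last two peaks, so they are the tests of $E$.
Thus $\mu-2=\lambda-2$. Hence $\wt{Z'}=0$, and $n'=4$ because the total weight
is~1.

Let $U$ be the concatenation of the pieces for $P$, and let $X_i$ be the piece
for $p\SL(\widehat M_i)$. Then 1 and 2 hold. The piece $X_r$ ends at a point of
level $\lambda$ before the first guard, hence within $Z'$. The rest $Y$ of $Z'$
is a prefix of the concatenation of the pieces for the first four letters $xxxp$
of $E$. These are three low words of weight $-1$ and a tree, so $Y$ is low. \qed
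\end{proof}

\begin{lemma}\label{Lm:sound}
If $Z_0E$ is derivable, then the input is accepted.
\end{lemma}

\begin{proof}
Fix a derivation, and suppose that the input is not accepted. A {\em stage} is an
application of (R2) in it, with conclusion $ZE$, together with a level $\lambda$
and a factorisation $Z=UX_0\dots X_rY$ as in Lemma~\ref{Lm:stage}. Call the stage
{\em $t$-good} if
\begin{enumerate}
\item[(i)] $Z$ has no guards, and each marker of $Z$ is followed by a higher
point of $Z$;
\item[(ii)] $\lambda$ is $t$-correct;
\item[(iii)] the levels announced in $X_0\dots X_rY$, read from left to right,
form a list of $t$-correct levels followed by a list of $(t+1)$-correct levels.
\end{enumerate}
The word $Z_0E$ is not a tree. The word $Z_0$ satisfies (i), ends at level~0, and
announces only 0-correct levels. So Lemma~\ref{Lm:stage} gives a 0-good stage. We
show that strictly above every $t$-good stage there is a $t$-good or
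$(t+1)$-good stage. This contradicts the finiteness of the derivation.

\smallskip\noindent{\em Choosing a premise.}
By (i), the marker of $U$ at level $\lambda+N+1$ is followed by a higher point.
So some $X_i$ is not low. Let $X=X_i$ be the {\em last} such piece, and put
$M=M_i$ and $\lambda'=\lambda+\wt M$. All points of $Z$ after $X$ have level at
most $\lambda$.

The premise $X\widehat M$ is not a tree, because $X$ is not low. The word $XM$
has no guards, since its two parts meet at the level $\lambda$, which is divisible
by~4. Lemma~\ref{Lm:stage} therefore gives a new stage at level $\lambda'$, with
conclusion $Z'E$, where $Z'$ is a suffix of $XM$. Let $U'$ be the first factor of
$Z'$.

The word $U'$ contains a label at level $\lambda'+4N-1$. By (M1), this is above
every point of $M$. So this label, which we call the {\em used} label, lies in
$X$. By (iii), $\lambda'$ is $t$-correct or $(t+1)$-correct. The labels after
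$U'$ are labels of $X$ to the right of the used one, followed by labels of $M$.

\smallskip\noindent{\em Identifying the move.}
Let $a$ and $b$ be the symbols of $\lambda$ and $\lambda'$. We claim that $M$ has
type $(a,b)$. For $M\ne M_0$ this follows from (M1) and~\eqref{eq:sidon}. For
$M=M_0$ we have $\lambda'=\lambda+N$, so $a=b$. If this symbol were not $*$, the
two cells would lie in rows of equal parity, hence both in row $t$. Their
positions would then differ by~1, which is impossible. So $a=b={*}$.

In particular, $M$ is not a final move, since no cell carries an accepting
symbol. Hence (M2) and (M3) apply.

\smallskip\noindent{\em Condition {\rm(i)}.}
Markers of $M$ are covered by (M2). A marker of $X$ below level $\lambda$ is
followed by the end of $X$, which is higher. A marker of $X$ above level
$\lambda$ is followed by a higher point of $Z$, and that point lies in $X$ by the
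choice of $X$. So (i) holds for $XM$, and for its suffix $Z'$.

\smallskip\noindent{\em Conditions {\rm(ii)} and {\rm(iii)}.}
If $\lambda'$ is $t$-correct, then by (M3) the move $M$ announces only
$(t+1)$-correct levels. The new stage is then $t$-good.

Otherwise $\lambda'$ is the level of a cell in row $t+1$. Then $a={*}$, because
no move has a type made of symbols from rows of different parity. So $\lambda$
and $\lambda'$ are both $(t+1)$-correct, and by (M3) the move announces only
$(t+2)$-correct levels. The used label belongs to the second list in (iii), so
all later labels of $X$ announce $(t+1)$-correct levels. The new stage is
$(t+1)$-good. \qed
\end{proof}

\subsection{The Undecidability Results}

\begin{proof}[of Theorem~\ref{Th:one}]
All three problems are recursively enumerable. We reduce acceptance to each of
them by taking $\Pi=Z_0E$. A positive answer in (a), (b), or (c) implies
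acceptance, by Lemmas~\ref{Lm:deduction} and~\ref{Lm:sound}.

Conversely, let the input be accepted, and take the chain from
Lemma~\ref{Lm:complete}. It gives (a) at once. Let $W$ be the conclusion of its
topmost step. All premises of that step are trees, so $A,W\to p$ has a cut-free
derivation in $\LL$.

For (c), the rules (erase) and (inst) give $\Theta(A),W\to p$. Carry $\Theta(A)$
down the chain. At each step put it in front of the piece that belongs to the
chain, simulate the head step for $x$ or $A$, and permute $\Theta(A)$ to the
front. In the case of $A$, finish with (inst). The other premises are trees and
need no hypotheses.

For (b), put $F={!}\,\NMod A$ and start with
$$
\infer[(\mathrm{cut})]{F,W\to p}
{\infer[(\to{!})]{\Lambda\to{!}\U}{\Lambda\to\U} &
\infer[(\CONTRb)]{{!}\U,F,W\to p}
{\infer[({!}\to)^*]{{!}\U,[{!}\U,F],W\to p}
{\infer[(\U\to)^*]{\U,[\U,\NMod A],W\to p}
{\infer{[\NMod A],W\to p}{A,W\to p}}}}}
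$$
Then carry $F$ down the chain in the same way. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:threshold}, undecidable cases]
Theorem~\ref{Th:one}(a) and Lemma~\ref{Lm:deduction} settle
$\mathcal{P}(1,1,3)$. For $\mathcal{P}(2,2,2)$, take a second variable $q$, and
let $W^\circ$ be the word $W$ with every letter $x$ replaced by $q$. Let $\Tc$
consist of
$$
p\SL(q,p,p)\qquad\text{and}\qquad
p\SL\bigl(p\SL(w_1^\circ),\dots,p\SL(w_m^\circ)\bigr).
$$
These have orders 1 and 2. In a normal derivation of $W^\circ\to p$ all
antecedents consist of variables. No hypothesis has head $q$, so the only
derivable sequent of this kind with succedent $q$ is $q\to q$. The two hypothesis
steps are therefore exactly (R1) and (R2), with $q$ for $x$. Hence
$\LL+\Tc\vdash(Z_0E)^\circ\to p$ if and only if the input is accepted. Every other
undecidable case contains one of these two. \qed
\end{proof}

\section{Decidable Fragments}\label{S:dec}

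The remaining cases of Theorem~\ref{Th:threshold} are $d\le1$; $d=2$ and $k=1$;
and $d=2$ and $v=1$. By Lemma~\ref{Lm:deduction}, we must decide whether
$\Pi\to p$ has a normal derivation.

Call a formula {\em compound} if it is not a variable. The {\em size} of a
sequence of formulae is its number of divisions. In a head step, the antecedent
of each premise has smaller size than that of the conclusion. When $d\le2$, a
hypothesis step, read upwards, distributes the antecedent among the premises and
adds only variables. So every antecedent in the derivation consists of variables
of $\Tc$ and subformulae of $\Pi$, and its size is at most that of $\Pi$. A
computable bound on the length of antecedents therefore leaves finitely many
sequents, and derivability among them can be decided by exhaustive search.

\begin{lemma}\label{Lm:count}
$\mathcal{P}(v,k,1)$ and $\mathcal{P}(v,1,2)$ are decidable.
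\end{lemma}

\begin{proof}
For $d\le 1$, hypothesis steps add nothing. The number of variable occurrences
in the antecedent never grows upwards, which gives the bound.

Now let $\Tc=\{H\}$ with $\mathrm{ord}(H)\le2$. We use the count invariant of van
Benthem~\cite{Benthem}. In the free abelian group on the variables, put $\#q=q$
and $\#(B\SL C)=\#(C\BS B)=\#B-\#C$, and extend $\#$ additively to sequences. By
induction, a normal derivation of $\Gamma\to q$ with $n$ hypothesis steps
satisfies
$$
\#\Gamma+n\,\#H=q .
$$
If $\#H\ne0$, the goal sequent determines $n$. Each hypothesis step adds a bounded
number of variables, so we have a bound on length.

If $\#H=0$, every sequent of the derivation satisfies $\#\Gamma=q$. Summing the
coefficients shows that the number of members of $\Gamma$ that are variables is
at most one plus the number of variable occurrences in its compound members. The
latter is at most twice the size of $\Pi$. \qed
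\end{proof}

In the last case we replace the bound on length by a finite description of all
derivable sequents. Recall that a subset of $\mathbb{N}^n$ is semilinear exactly
when it is definable in Presburger arithmetic. A {\em 2-VASS} is a finite
automaton with two non-negative integer counters, whose transitions add fixed
integers to the counters.

\begin{theorem}[Leroux and Sutre~\cite{LS}]\label{Th:LS}
For any two states of a 2-VASS, the set of pairs
$(\mathbf{m},\mathbf{n})\in\mathbb{N}^2\times\mathbb{N}^2$ such that some run
leads from the first state with counters $\mathbf{m}$ to the second with counters
$\mathbf{n}$ is semilinear.
\end{theorem}

\begin{lemma}\label{Lm:onevar}
$\mathcal{P}(1,k,2)$ is decidable, by an algorithm independent of $k$.
\end{lemma}

\begin{proof}
Each antecedent has the form $p^{n_0},B_1,p^{n_1},\dots,B_r,p^{n_r}$ with
compound $B_i$. Call $\alpha=(B_1,\dots,B_r)$ its {\em shape}. We need only the
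finitely many shapes that consist of subformulae of $\Pi$ and have size at most
that of $\Pi$. Let $R_\alpha\subseteq\mathbb{N}^{r+1}$ be the set of vectors
$(n_0,\dots,n_r)$ for which this antecedent derives $p$. We show, by induction on
the size of $\alpha$, that $R_\alpha$ is semilinear.

Let $\alpha$ be empty. If $R_\alpha\subseteq\{0,1\}$, there is nothing to prove.
Otherwise $p^{1+e}\to p$ is derivable for some $e>0$. By cut, $n\in R_\alpha$ and
$n\ge1$ imply $n+e\in R_\alpha$. So $R_\alpha$ is ultimately periodic.

Let $\alpha$ be non-empty. Let $G_\alpha$ be the set of vectors obtained by one
normal step from derivable premises that all have smaller size. A step only
splits blocks of $p$'s and adds fixed formulae at the ends of the pieces. So
$G_\alpha$ is Presburger definable from the sets $R_\beta$ of smaller size, and is
semilinear.

Every other step with conclusion of shape $\alpha$ is a hypothesis step in which
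one premise has shape $\alpha$ and the rest have the empty shape. Fix the
hypothesis and the argument that receives $\alpha$. Read upwards, and with the
other premises required to be derivable, the step acts as follows. It subtracts
an element of a set $I$ from $n_0$, subtracts an element of a set $J$ from $n_r$,
keeping both non-negative, and then adds constants to $n_0$ and $n_r$. The other
coordinates do not change. Here $I$ and $J$ are the possible total lengths of the
pieces on the left and on the right. They are ultimately periodic, by the case of
the empty shape.

An element of an ultimately periodic set can be subtracted using finitely many
states and loops. Hence sequences of such steps are the runs of a 2-VASS from a
fixed state to itself. The set $R_\alpha$ consists of the vectors from which such
a run reaches $G_\alpha$. It is semilinear by Theorem~\ref{Th:LS}.

This argument is not effective for the empty shape, so we finish with two
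semi-algorithms, as Leroux does for vector addition systems~\cite{Leroux}. The
first enumerates normal derivations. The second enumerates families of Presburger
formulae, one for each shape. It checks whether the sets they define are closed
under all normal steps and omit $\Pi\to p$. This is a Presburger sentence, so the
check is effective. Such a family proves non-derivability. If $\Pi\to p$ is not
derivable, the sets $R_\alpha$ form such a family. So exactly one of the two
searches succeeds. \qed
\end{proof}

Lemmas~\ref{Lm:count} and~\ref{Lm:onevar} complete the proof of
Theorem~\ref{Th:threshold}.

\section{Conclusions and Future Work}\label{S:future}

One copyable formula, in one variable and one division, makes $\CC$ undecidable.
For pure hypotheses, limiting the number of variables or of hypotheses affects
decidability only at order~2. There it helps exactly when one of these numbers
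is~1.

The classification concerns $\LL+\Tc$ and its embedding by $\Theta({!}\Tc)$,
which uses formulae ${!}\,\NMod{!}A$. Without the inner ${!}$, our simulation
passes a hypothesis to only one premise of each step. This is enough for
Theorem~\ref{Th:one}, but we have not classified that variant at order~2. The
construction also uses empty pieces, so it does not apply under Lambek's
non-emptiness restriction. Finally, the proof of Lemma~\ref{Lm:onevar} gives no
complexity bound, and it would be interesting to find one.

\end{document}
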